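\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Pathwise Proof of Optimality for Multistage Boundary Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartroff found the first-order minimal risk for sampling a Brownian motion
with positive drift in stages until it is seen above a distant level, and
gave samplers that attain it. We give a short proof of this theorem and of
its converse. One sequence of normal variables drives every sampler, and the
asymptotics are computed with that sequence held fixed. Fatou's lemma then
gives the lower bound and dominated convergence the upper bound.
\end{abstract}

\section{INTRODUCTION AND SUMMARY}

An observer who is waiting for a process to pass a level $a$, and who pays
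both for time and for each look, must weigh overshooting the level against
looking too often. For Brownian motion with known positive drift,
Bartroff (2006, Theorem 2.6) solved this problem to first order as
$a\to\infty$. He also showed (Theorem 2.9) that an efficient sampler cannot
approach the level faster than a certain schedule. Our references to that
paper use the numbering of its arXiv version.

The original proof, part of the thesis work of Bartroff (2004), treats each
of two families of samplers by its own induction with Gaussian tail
estimates. Its lower bound needs an in-probability estimate at every stage,
an exactly optimal sampler as provided by Schmitz (1993), and the
monotonicity of that sampler's continuation risk. The extension to random
walks in Bartroff (2007) refers back to the same argument, and we know of no
other proof.

The proof below rests on two observations. First, the risk, in units of the
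cost of a stage, is the mean of a sum of nonnegative terms, each known
before its stage begins. Second, all samplers at all levels can be driven by
the same standard normal variables $Z_1,Z_2,\ldots$. When these are held
fixed and $a\to\infty$, the noise in the early stages is negligible, and
what remains is a deterministic recursion. Thus no probabilities of
exceptional events have to be estimated, and no optimal sampler is needed.
One integrable variable dominates both families of samplers.

The samplers, the quantile parametrization, the schedule, and the comparison
quantile $\xi_k-1$ in the proof of Lemma~\ref{lower} are Bartroff's, but
none of his results is assumed. Bounding a control problem path by path
after removing a martingale from the cost is the idea of Rogers (2007) and
of Brown, Smith and Sun (2010). Using Wald's equation to reach a quadratic
inequality for the overshoot, as in Lemma~\ref{geo}, is in the spirit of
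Lorden (1970).

Theorem~\ref{main} is the optimality theorem and Theorem~\ref{converse} is
the converse. Bartroff's proof replaces a cost function that is not monotone
by its non-decreasing minorant. We make this convention part of the
statement, since Section~\ref{example} shows that the claim about one family
of samplers is false without it.

\section{MULTISTAGE SAMPLERS}

Let $X$ be Brownian motion from $0$ with drift $\mu>0$ and unit variance. A
\emph{sampler} $\delta(a)$ chooses stage sizes $T_k\ge0$, where $T_k$ is
determined by the path up to time $T^{k-1}=T_1+\cdots+T_{k-1}$. Put
$$Y_0=a,\qquad Y_k=a-X(T^k),\qquad M=\inf\{k:Y_k\le0\},\qquad T=T^M.$$
For a positive function $h$, the \emph{risk} and the minimal risk are
$$R(\delta(a))=E(T-a/\mu)+h(a)\,EM,\qquad R^*(a)=\inf_\delta R(\delta(a)).$$

Limits are as $a\to\infty$ unless stated otherwise. We write $F\ll G$ for
$F=o(G)$, $F\gtrsim G$ for $F\ge(1+o(1))G$, and $F\asymp G$ when each is of
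the order of the other. The letter $C$ denotes nonrandom constants that do
not depend on $a$. The \emph{critical functions} are $h_0(x)=x$ and
$h_k(x)=x^{2^{-k}}(\log x)^{1/2-2^{-k}}$ for $k\ge1$. When $h$ or $h_k$ has
no argument, it is evaluated at $a$. Thus
\begin{equation}\label{hrec}
h_1^2=a,\qquad h_{k+1}^2=h_k\sqrt{\log a}\quad(k\ge1).
\end{equation}
Fix $m\ge1$. Let $\B_m^o$ consist of the $h$ with $h_m\ll h\ll h_{m-1}$,
let $\B_m^+$ consist of those for which $h/h_m$ has a limit in $(0,\infty)$,
and let $\B_m=\B_m^o\cup\B_m^+$. For $h\in\B_m$ put
$$\lambda=\lim\frac{\kappa_mh_m}{h},\qquad\mbox{where}\quad
\kappa_m=\mu^{-2+2^{-m}}\prod_{k=1}^{m-1}(2^{1-k}-2^{1-m})^{2^{k-m-1}}.$$
Then $\lambda=0$ on $\B_m^o$ and $0<\lambda<\infty$ on $\B_m^+$.

Let $Z$ be standard normal with density $\phi$ and distribution function
$\Phi$, and let $\Delta(z)=E(Z-z)^+=\phi(z)-z\Phi(-z)$. This function is
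decreasing and is at most $1+|z|$. Moreover
\begin{equation}\label{mills}
\Delta\le\phi\ \mbox{ on }[0,\infty),\qquad
\Delta(z)\sim\phi(z)/z^2\ \mbox{ as }z\to\infty,
\end{equation}
the latter by the expansion of Mills' ratio. For $x>0$ let
$s(x,z)=(\sqrt{z^2+4\mu x}-z)/(2\mu)$, the positive root of $\mu s^2+zs=x$.
It increases in $x$ and decreases in $z$, and
\begin{equation}\label{sbound}
\bigl|s(x,z)-\sqrt{x/\mu}\bigr|\le|z|/\mu.
\end{equation}
For $k\le M$ write $s_k=\sqrt{T_k}$, and call $z_k=(Y_{k-1}-\mu T_k)/s_k$
the \emph{quantile} of stage $k$, so that $s_k=s(Y_{k-1},z_k)$. An empty
stage has $z_k=\infty$, $\Phi(z_k)=1$ and $\Delta(z_k)=0$.

We realize all samplers, for all $a$, on one probability space. Take
independent standard Brownian motions $B_1,B_2,\ldots$ and generate the path
during stage $k$ by
$$X(T^{k-1}+uT_k)=X(T^{k-1})+\mu uT_k+s_kB_k(u),\qquad0\le u\le1.$$
By the strong Markov property and scaling, this gives the sampled path its
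correct law. The variables $Z_k=B_k(1)$ depend neither on $a$ nor on the
sampler, and for $k\le M$,
\begin{equation}\label{step}
Y_k=Y_{k-1}-\mu s_k^2-s_kZ_k,\qquad
\mbox{so that}\quad Y_k=s_k(z_k-Z_k)\ \mbox{ if }s_k>0.
\end{equation}
Given the past, stage $k$ is therefore followed by another stage with
probability $\Phi(z_k)$, and its overshoot $(-Y_k)^+$ has mean
$s_k\Delta(z_k)$. Summing over $k$ gives, when $M<\infty$ almost surely,
$$EM=1+E\sum_{k\le M}\Phi(z_k),\qquad E(-Y_M)=E\sum_{k\le M}s_k\Delta(z_k).$$
If the risk is finite, Wald's equation gives $ET-a/\mu=E(-Y_M)/\mu$, and so
\begin{equation}\label{identity}
\frac{R(\delta(a))}{h}=EL,\qquad L=1+\sum_{k\le M}c_k,\qquad
c_k=\Phi(z_k)+\frac{s_k\Delta(z_k)}{\mu h}.
\end{equation}

\subsection{Geometric Sampling}

\emph{Geometric sampling} uses one quantile $z$ at every stage, so that
$EM=1/\Phi(-z)$. The next lemma controls its overshoot. All lemmas are
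proved in the Appendix.

\begin{lem}\label{geo}
Let $z\le0$ and $K=(1+|z|)\sqrt{2/\mu}$. Geometric sampling with quantile
$z$, started at distance $x>0$, satisfies $\mu ET-x\le K\sqrt x+K^2$.
\end{lem}

\subsection{The samplers $\delta^o_{m,g}$ and $\delta^+_{m,z}$}

When their recursive definitions are written out, Bartroff's two families
have the same form. Stages $k=1,\ldots,n$ use quantiles $z_k=q_k(Y_{k-1})$.
If the sampler has not stopped by then, it finishes by geometric sampling
with quantile $q(Y_n)$. Let $f(x)=6\sqrt{x\log(x+1)/\mu}$, with $k$th
iterate $f^k$ and inverse iterate $f^{-k}$.

For a positive Borel function $g$, put $g_k=g\circ f^{-k}$. The sampler
$\delta^o_{m,g}$ has $n=m-1$ and
$$q_k(y)=\sqrt{\log\Bigl(1+\frac{y}{g_{k-1}(y)^2}\Bigr)},\qquad
q(y)=-\Bigl(\frac{\sqrt{g_{m-1}(y)}}{y^{1/4}}\wedge y^{1/7}\Bigr).$$
For real $z$, the sampler $\delta^+_{m,z}$ has $n=m$, $q_m\equiv z$ and
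$$q_k(y)=\sqrt{(1-2^{k-m})\log(y+1)}\quad(k<m),\qquad
q(y)=-\sqrt{\log(y+1)}.$$

Given $h\in\B_m^o$, call $g$ \emph{admissible} if $g\in\B_m^o$ and
$\sup_{x_1\le x\le a}g(x)=O(h(a))$ for some $x_1$. If $h$ is non-decreasing,
then $g=h$ is admissible. For arbitrary $h$, Bartroff's minorant
$g(x)=\inf_{y\ge x}h(y)$, made positive for small $x$ if necessary, is
admissible. Indeed it is non-decreasing for large $x$, and there
$h_m(x)\inf_{y\ge x}[h(y)/h_m(y)]\le g(x)\le h(x)$.

We compare the distances $Y_k$ with two deterministic sequences. One is
$a_k=f^k(a)$, a rough upper bound. The other is the \emph{schedule}
$$y_0=a,\qquad \xi_k=\sqrt{\log(y_{k-1}/h^2)},\qquad
y_k=\xi_k\sqrt{y_{k-1}/\mu}\qquad(1\le k<m).$$
The next two lemmas are direct computations with these formulas.

\begin{lem}\label{scales}
For every $k\ge0$, $a_k\asymp h_{k+1}^2$. If $h\in\B_m$, the schedule is
defined for large $a$ and $\xi_k\to\infty$ for $1\le k<m$. If $h\in\B_m^+$,
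then also
\begin{equation}\label{sharp}
\xi_k^2\sim(1-2^{k-m})\log y_{k-1},\qquad
\sqrt{y_{m-1}/\mu}\sim\lambda\mu h.
\end{equation}
\end{lem}

\begin{lem}\label{quant}
Consider $\delta^o_{m,g}$ with $h\in\B_m^o$ and $g$ admissible, or
$\delta^+_{m,z}$ with $h\in\B_m^+$.
\begin{enumerate}
\item[(i)] As $y\to\infty$, $q(y)\to-\infty$. For $k<m$, $q_k(y)\to\infty$
and eventually $q_k(y)^2\le\log(y+1)$.
\item[(ii)] If the constant $x_0$ is large enough, then
$$\sup_{x_0\le y\le a_{k-1}}\sqrt y\,\phi(q_k(y))=O(h)\quad(k<m),\qquad
\sup_{x_0\le y\le a_n}\sqrt y\,|q(y)|=o(h).$$
\end{enumerate}
\end{lem}

\subsection{Optimality of $\delta^o_{m,g}$ and $\delta^+_{m,z}$}

\begin{thm}[Bartroff]\label{main}
If $h\in\B_m^o$ and $g$ is admissible, then
$$R(\delta^o_{m,g}(a))\sim m\,h(a)\sim R^*(a).$$
If $h\in\B_m^+$ and $z^*$ is the unique solution of
$\phi(z^*)/(1-\Phi(z^*))=\lambda$, then
$$R(\delta^+_{m,z^*}(a))\sim
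\Bigl[m+\Phi(z^*)+\Delta(z^*)\frac{\phi(z^*)}{1-\Phi(z^*)}\Bigr]h(a)
\sim R^*(a).$$
\end{thm}

In both cases the coefficient of $h(a)$ is $m+\psi$, where
$$\psi=\inf_z\,[\Phi(z)+\lambda\Delta(z)].$$
This is clear if $\lambda=0$. If $\lambda>0$, the function being minimized
has derivative $\phi-\lambda(1-\Phi)$, and the normal hazard rate
$\phi/(1-\Phi)$ increases strictly from $0$ to $\infty$. So the function
decreases up to $z^*$ and then increases to $1$. In particular $0<\psi<1$
in this case.

The theorem follows from two statements about a fixed \emph{outcome}, that
is, a fixed value of $(B_1,B_2,\ldots)$.

\begin{lem}\label{lower}
Let $h\in\B_m$, and take any samplers along a sequence $a\to\infty$. At an
outcome where $L$ stays bounded, $M\ge m$ eventually, $Y_k\gtrsim y_k$ for
all $k<m$, and $\liminf L\ge m+\psi$.
\end{lem}

\begin{lem}\label{upper}
The samplers of Lemma~\ref{quant} have finite risk. For large $a$, the
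variable $\bar L=E(L\mid B_1,\ldots,B_n)$ is bounded by an integrable
variable that does not depend on $a$. At every outcome, $\bar L\to m$ for
$\delta^o_{m,g}$, and $\bar L\to m+\Phi(z)+\lambda\Delta(z)$ for
$\delta^+_{m,z}$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.}
Along any sequence $a\to\infty$, choose samplers with risk at most
$R^*(a)+1$. At every outcome $\liminf L\ge m+\psi$: if the lower limit is
finite, apply Lemma~\ref{lower} to a subsequence attaining it. Since
$h\to\infty$, (\ref{identity}) and Fatou's lemma give
$\liminf R^*(a)/h\ge m+\psi$. For the samplers named in the theorem,
Lemma~\ref{upper} and dominated convergence give
$R/h=E\bar L\to m+\psi$.\qed\bigskip

The converse needs no further estimate.

\begin{thm}[Bartroff]\label{converse}
Let $h\in\B_m$ and $\eps>0$. For a sampler $\delta(a)$, let $A_a$ be the
event that $M<m$ or that $Y_k<(1-\eps)y_k$ for some $k<m$. If
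$\liminf P(A_a)>0$ along a sequence $a\to\infty$, then
$[R(\delta(a))-R^*(a)]/h(a)\to\infty$ along that sequence.
\end{thm}

\noindent{\bf Proof.}
We may assume that the risks are finite. Fix $b>0$. By Lemma~\ref{lower}, no
outcome lies in infinitely many of the events $A_a\cap\{L\le b\}$, so their
probabilities tend to $0$. Hence $\liminf EL\ge b\liminf P(A_a)$. Let
$b\to\infty$ and recall that $R^*(a)=O(h)$.\qed\bigskip

Bartroff states this with $\mu^{2^{-k}-1}F_k$ in place of $y_k$, where
$F_0=a$ and $F_k^2=F_{k-1}\log(F_{k-1}/h^2)$. The two thresholds are
asymptotically equal by induction on $k$, because $\xi_k\to\infty$ makes a
constant factor inside the logarithm immaterial.

\section{AN EXAMPLE WITH IRREGULAR COST}\label{example}

One cannot always take $g=h$ in Theorem~\ref{main}. Let $h(x)=x^{0.3}$ at
integers and $h(x)=x^{0.45}$ elsewhere, so that $h\in\B_2^o$. Run
$\delta^o_{2,h}(a)$ at integer levels. By (\ref{sbound}) and (\ref{step}),
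at each outcome $Y_1=a^{1/2+o(1)}$, so $f^{-1}(Y_1)=a^{1+o(1)}$. Almost
surely $f^{-1}(Y_1)$ is never an integer, and then
$$z_2=-(a^{1/10+o(1)}\wedge a^{1/14+o(1)})=-a^{1/14+o(1)}.$$
Since $s_2\ge\sqrt{Y_1/\mu}$ and $\Delta(z_2)\ge|z_2|$, we get
$c_2\ge a^{1/4+1/14-3/10+o(1)}\to\infty$. By Fatou's lemma,
$R(\delta^o_{2,h}(a))/h(a)\to\infty$ along the integers.

For $m=1$ the choice $g=h$ is always valid. In that case $n=0$ and $Y_0=a$,
so Lemma~\ref{quant}(ii) is needed only at $y=a$, where it follows from
$\sqrt a\,|q(a)|\le\sqrt{hh_1}=o(h)$.

\appendix
\section{PROOFS OF LEMMAS}

\noindent{\bf Proof of Lemma \ref{geo}.}
Fix $j$, and let $N=M\wedge j$ and $u=E(-Y_N)^+$. By (\ref{sbound}),
(\ref{step}) and induction, the stage sizes and distances up to stage $N$
are integrable. Thus $u<\infty$, and Wald's equation gives
$\mu ET^N\le x+u$. By the Cauchy--Schwarz inequality and $EN\le2$,
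$$u=\Delta(z)\,E\sum_{k\le N}s_k\le\Delta(z)\sqrt{EN\cdot ET^N}
\le K\sqrt{x+u}.$$
Solving the quadratic inequality gives $\mu ET^N-x\le u\le K\sqrt x+K^2$.
Let $j\to\infty$.\qed\bigskip

\noindent{\bf Proof of Lemma \ref{scales}.}
The first claim follows from (\ref{hrec}) by induction. Next,
$y_0=h_1^2$. If $k<m$ and $y_{k-1}\asymp h_k^2$, then
$\xi_k^2=2\log(h_k/h)+O(1)\to\infty$, because $h\ll h_{m-1}$. If $k\le m-2$
this is of order $\log a$, so $y_k\asymp h_{k+1}^2$ by (\ref{hrec}) and the
induction continues.

If $h\in\B_m^+$, it follows that $\log y_{k-1}\sim2^{1-k}\log a$ and
$\xi_k^2\sim(2^{1-k}-2^{1-m})\log a$, which is the first part of
(\ref{sharp}). By (\ref{hrec}),
$$\frac{y_k}{h_{k+1}^2}\sim
\Bigl(\frac{2^{1-k}-2^{1-m}}{\mu}\cdot\frac{y_{k-1}}{h_k^2}\Bigr)^{1/2}.$$
Iterating from $y_0/h_1^2=1$ gives
$\sqrt{y_{m-1}}/h_m\to\mu^{3/2}\kappa_m$, which is the second
part.\qed\bigskip

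\noindent{\bf Proof of Lemma \ref{quant}.}
For $\delta^o_{m,g}$ we have $g_k(a_k)=g(a)$ and
$\sqrt{a_k}\asymp h_{k+1}$, and $a_k$ runs through all large numbers as $a$
does. So $g_k(y)\to\infty$ as $y\to\infty$, while $g_k(y)/\sqrt y$ tends to
$0$ for $k\le m-2$ and to $\infty$ for $k=m-1$. This gives (i). For large
$x_0$, admissibility gives $g_k(y)=O(h)$ uniformly on $[x_0,a_k]$. Hence, on
the ranges in (ii),
$$\sqrt y\,\phi(q_k(y))\le g_{k-1}(y)=O(h),\qquad
\sqrt y\,|q(y)|\le y^{1/4}\sqrt{g_{m-1}(y)}=O(\sqrt{h_mh})=o(h).$$

For $\delta^+_{m,z}$, (i) is clear. By (\ref{hrec}), $\sqrt{h_j}\le h_{j+1}$
for large $a$. Hence, on the same ranges,
$$\sqrt y\,\phi(q_k(y))\le y^{2^{k-m-1}}=O(h_k^{2^{k-m}})=O(h_m)=O(h),$$
and $\sqrt y\,|q(y)|\le\sqrt{a_m\log(a_m+1)}=a^{2^{-m-1}+o(1)}=o(h)$.\qed
\bigskip

\noindent{\bf Proof of Lemma \ref{lower}.}
Let $1\le k<m$. Suppose that $M\ge k$ eventually and
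$Y_{k-1}\gtrsim y_{k-1}$, as is true for $k=1$. Put $w=\xi_k-1\to\infty$ and
$\sigma=s(Y_{k-1},w)$. Since $w^2\le\log y_{k-1}$ eventually, (\ref{sbound})
gives
$$\sigma\gtrsim\sqrt{y_{k-1}/\mu}=\mu^{-1/2}h\,e^{(w+1)^2/2},$$
so $\sigma\Delta(w)/h\to\infty$ by (\ref{mills}). If $z_k\le w$, then
$c_k\ge\sigma\Delta(w)/(\mu h)$, since $s$ and $\Delta$ both decrease in
$z$. As $L$ is bounded, we must eventually have $z_k>w$, that is,
$s_k<\sigma$. Then $c_k\ge\Phi(w)\to1$. Because $Z_k$ is fixed, (\ref{step})
also gives
$$Y_k\ge Y_{k-1}-\mu\sigma^2-\sigma|Z_k|=\sigma(w-|Z_k|)
\gtrsim\xi_k\sqrt{y_{k-1}/\mu}=y_k.$$
In particular $M>k$ eventually. This completes the induction, and shows that
$L\ge m+c_m-o(1)$.

If $\lambda=0$ we are done. Otherwise choose $b$ with $\Phi(b)=\psi$. When
$z_m>b$ we have $c_m\ge\psi$. When $z_m\le b$, (\ref{sbound}) and
(\ref{sharp}) give $s_m\ge s(Y_{m-1},b)\gtrsim\lambda\mu h$, so
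$c_m\gtrsim\Phi(z_m)+\lambda\Delta(z_m)\ge\psi$.\qed\bigskip

\noindent{\bf Proof of Lemma \ref{upper}.}
We have
$$\bar L=1+\sum_{k\le M\wedge n}c_k+r(Y_n)1\{M>n\},$$
where $r(y)$ is the expected sum of the $c_k$ over a geometric phase
$(T',M')$ started at distance $y$ with quantile $q(y)$. As in
(\ref{identity}), $r(y)=EM'-1+(ET'-y/\mu)/h$. Both families have
$|q(y)|\le1+\sqrt y$, so Lemma~\ref{geo} gives $ET'\le C(1+y)$ and
\begin{equation}\label{rbound}
0\le r(y)\le2\Phi(q(y))+C(1+|q(y)|)(1+\sqrt y)/h.
\end{equation}

\emph{Domination.} For all large $x$, if $k\le n$ and $0<Y_{k-1}\le x$, then
\begin{equation}\label{crude}
s_k\le2\sqrt{x/\mu},\qquad s_kz_k\le2\sqrt{x\log(x+1)/\mu}.
\end{equation}
The first bound follows from (\ref{sbound}) and the monotonicity of $s$,
since the $q_k$ are bounded below. The second follows from the first and
Lemma~\ref{quant}(i) (or $q_m\equiv z$) when $Y_{k-1}$ exceeds a suitable
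constant, and from $s_kz_k\le Y_{k-1}$ when it does not.

Choose $x_0\ge1$ so large that Lemma~\ref{quant}(ii) holds and that, for all
$x\ge x_0$, we have (\ref{crude}), $f(x)\le x$ and $|q(x)|\ge1$. Put
$$D=x_0+\sum_{k\le n}e^{Z_k^2/4},$$
which is integrable. If $x\ge D$, then $|Z_k|\le2\sqrt{\log x}$. So by
(\ref{step}) and (\ref{crude}), $0<Y_{k-1}\le x$ implies $Y_k\le f(x)$.
Taking $x=a_{k-1}\vee D$ shows inductively that
$$Y_k\le a_k\vee D\qquad(0\le k\le M\wedge n).$$
With (\ref{crude}) and the bound on $ET'$, this gives $ET<\infty$. Also
$EM\le n+2$, so the risk is finite.

Each of these $Y_k$ is thus either at most $D$ or in $[x_0,a_k]$. In the
first case, (\ref{crude}) and (\ref{rbound}) show that the term of $\bar L$
it determines, $c_{k+1}$ or $r(Y_n)$, is at most $CD$ for large $a$. In the
second case, Lemma~\ref{quant}(ii), (\ref{rbound}) and the bound
$s(y,z)\le\sqrt{y/\mu}$ for $z\ge0$ give
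\begin{align}
0\le c_k-\Phi(z_k)&\le C\Delta(z_k)/\phi(z_k)
&&\mbox{if $k<m$ and $Y_{k-1}\in[x_0,a_{k-1}]$,}\label{early}\\
r(Y_n)&\le2\Phi(q(Y_n))+o(1)&&\mbox{if $Y_n\in[x_0,a_n]$,}\label{late}
\end{align}
with a nonrandom $o(1)$. Both right sides are bounded, the first by
(\ref{mills}). For stage $m$ of $\delta^+_{m,z}$, the second case gives
$s_m\le2\sqrt{a_{m-1}/\mu}=O(h)$, so $c_m\le C$. Hence $\bar L\le CD$ for
large $a$.

\emph{Limit.} Fix an outcome. Let $k<m$ and suppose that
$Y_{k-1}\to\infty$, as is true for $k=1$. By Lemma~\ref{quant}(i),
$z_k\to\infty$ and $z_k=o(\sqrt{Y_{k-1}})$. So (\ref{sbound}) and
(\ref{step}) give
\begin{equation}\label{track}
Y_k\sim z_k\sqrt{Y_{k-1}/\mu}\to\infty.
\end{equation}
A distance that tends to infinity eventually exceeds the fixed number $D$,
so the second case above applies to it. Hence $c_k\to1$ for every $k<m$, by
(\ref{early}) and (\ref{mills}). Likewise (\ref{late}) shows that
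$r(Y_n)\to0$ whenever $Y_n\to\infty$. For $\delta^o_{m,g}$, where $n=m-1$,
this proves that $\bar L\to m$.

For $\delta^+_{m,z}$, if $k<m$ and $Y_{k-1}\sim y_{k-1}$, then
$z_k\sim\xi_k$ by (\ref{sharp}), and $Y_k\sim y_k$ by (\ref{track}). Thus
$s_m\sim\sqrt{y_{m-1}/\mu}\sim\lambda\mu h$ and
$c_m\to\Phi(z)+\lambda\Delta(z)$. If $Z_m\ge z$, the sampler stops at stage
$m$. Otherwise $Y_m=s_m(z-Z_m)\to\infty$, so $r(Y_m)\to0$. In either case
$\bar L\to m+\Phi(z)+\lambda\Delta(z)$.\qed

\section*{REFERENCES}
\begin{list}{}{\setlength{\labelwidth}{0cm}\setlength{\labelsep}{0cm}
\setlength{\leftmargin}{1cm}\setlength{\itemindent}{-1cm}}
\item Bartroff, J. (2004). Asymptotically Optimal Multistage Hypothesis
Tests, Ph.D.\ thesis, California Institute of Technology.
\item Bartroff, J. (2006). Optimal multistage sampling in a
boundary-crossing problem, \textit{Sequential Analysis} 25: 59--84;
arXiv:1105.2322.
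\item Bartroff, J. (2007). Asymptotically optimal multistage tests of simple
hypotheses, \textit{Annals of Statistics} 35: 2075--2105.
\item Brown, D. B., Smith, J. E. and Sun, P. (2010). Information relaxations
and duality in stochastic dynamic programs, \textit{Operations Research}
58: 785--801.
\item Lorden, G. (1970). On excess over the boundary, \textit{Annals of
Mathematical Statistics} 41: 520--527.
\item Rogers, L. C. G. (2007). Pathwise stochastic optimal control,
\textit{SIAM Journal on Control and Optimization} 46: 1116--1132.
\item Schmitz, N. (1993). \textit{Optimal Sequentially Planned Decision
Procedures}, Lecture Notes in Statistics 79, New York: Springer-Verlag.
\end{list}

\end{document}
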